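\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{bm}
\usepackage{dsfont}
\usepackage{mathtools}
\newcommand{\ket}[1]{\left\vert#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right\vert}
\newcommand{\id}{\mathds{1}}
\newcommand{\Bell}{\mathcal{B}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\Eve}{\mathcal{E}}
\newcommand{\Loc}{\mathsf{L}}
\newcommand{\Deph}{\mathsf{D}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Exact Entropy and Tsirelson Bounds for a Multipartite Bell Inequality\\
and Improved Device-independent Conference Key Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Bell inequality of Holz, Kampermann, and Bru\ss\ for an arbitrary number $n$ of
parties. We prove its conjectured Tsirelson bound and its conjectured bounds for partially
entangled states. We also determine the minimum von Neumann entropy of Alice's key bit,
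including noisy preprocessing, as a function of the two correlators that make up the inequality.
For depolarized Greenberger-Horne-Zeilinger states and every $n\geqslant3$, the resulting
device-independent conference key rates are strictly larger than those of every asymmetric
Parity-CHSH inequality, whenever the latter are positive. Under global depolarization, the
tolerable noise rises from $16.6\%$ to at least $17.4\%$ for three parties and to at least $19.6\%$
for many parties. In the latter limit, no Bell test on this state certifies more entropy for the
same key bit, however many settings it uses.
\end{abstract}

\maketitle

\emph{Introduction.---}
Device-independent (DI) quantum key distribution derives the secrecy of a key from the violation
of a Bell inequality~\cite{acin,pironio}. DI conference key agreement (DICKA) extends this task to
$n$ parties, who typically share a Greenberger-Horne-Zeilinger (GHZ) state~\cite{epping,ribeiro}.
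Its key rate is governed by the von Neumann entropy of Alice's key bit conditioned on the
eavesdropper Eve. This entropy is known exactly for very few Bell tests.

The protocol of Ref.~\cite{ribeiro} uses the Parity-CHSH inequality, which reduces to the
Clauser-Horne-Shimony-Holt (CHSH) inequality~\cite{chsh} between Alice and one Bob. Holz,
Kampermann, and Bru\ss~\cite{holz} introduced an inequality $\Bell^{(n)}\leqslant1$ in which all Bobs
take part on an equal footing. They proved its classical bounds and computed key rates for
$n\leqslant4$ by semidefinite programming. They conjectured its Tsirelson bound and a hierarchy of
bounds for partially entangled states, and they asked for an analytical bound on the entropy.
Grasselli \emph{et al.}~\cite{grasselli} found the tight entropy bound for $n=3$. For general $n$,
the most noise-tolerant GHZ protocol we know of is due to Ishihara \emph{et al.}~\cite{ishihara}.
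They carried the asymmetric CHSH inequalities~\cite{woodhead,sekatski} and noisy
preprocessing~\cite{ho} over to the Parity-CHSH test. Other recent protocols use different resources,
such as biseparable states~\cite{wooltorton}, Dicke states~\cite{dicke}, or two GHZ states per
round~\cite{chakraborty}, and we do not compare with them.

In this work, we prove both conjectures of Ref.~\cite{holz} and obtain the exact entropy for all
$n$. Our bound treats the two parts of the inequality as separate parameters. It contains the
bounds of Refs.~\cite{grasselli,ishihara} as special cases, and we prove that it strictly improves on
both for depolarized GHZ states. Finally, we show that for global noise it becomes optimal among all
Bell tests as $n$ grows.

\emph{A product form of the Bell inequality.---}
Alice measures dichotomic observables $A_0,A_1$, and Bob$^{(j)}$, $j\in\{2,\dots,n\}$, measures
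$B_0^{(j)},B_1^{(j)}$. All systems have arbitrary finite dimension. We write
$B_\pm^{(j)}\coloneqq\frac12\big(B_0^{(j)}\pm B_1^{(j)}\big)$ and $\Pi_\pm\coloneqq\frac12(\id\pm A_0)$.
We call $m$ of the Bobs \emph{active}, $1\leqslant m\leqslant n-1$. The others have a single test
setting, i.e., $B_-^{(j)}=0$.

\emph{Definition. (Weighted Bell expression)}
For $\kappa>0$, let $\Bell_\kappa\coloneqq M+\kappa(1-W)$, where
\begin{subequations}
\label{MW}
\begin{align}
M&\coloneqq\Big\langle A_1\bigotimes_{j=2}^nB_+^{(j)}\Big\rangle,\\
W&\coloneqq\sum_{\epsilon=\pm}\Big\langle\Pi_\epsilon\bigotimes_{j=2}^n
\big(\id+\epsilon B_-^{(j)}\big)\Big\rangle.
\end{align}
\end{subequations}

Multiplying out, $W-1$ is the sum of all nonempty products of the $B_-^{(j)}$, with a factor $A_0$
whenever the number of Bobs is odd. Hence the expression of Ref.~\cite{holz} is
\begin{align}
\Bell^{(n)}=1+M-W,\qquad m=n-1.
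\end{align}
For $m=1$, $\Bell_\kappa$ is the asymmetric Parity-CHSH expression of Ref.~\cite{ishihara}, up to
normalization and a relabeling of outcomes.

\emph{Lemma. (Positivity)}
For every set $J$ of Bobs and $\epsilon=\pm$,
\begin{align}
\pm\bigotimes_{j\in J}B_+^{(j)}\leqslant\bigotimes_{j\in J}\big(\id+\epsilon B_-^{(j)}\big).
\label{positivity}
\end{align}

\emph{Proof.}
For one Bob, $\id+\epsilon B_-\pm B_+$ is one of the positive operators $\id\pm B_y$. If
$\pm N\leqslant D$ and $\pm N'\leqslant D'$, then $2(D\otimes D'\pm N\otimes N')$ equals
$(D+N)\otimes(D'\pm N')+(D-N)\otimes(D'\mp N')\geqslant0$. The claim follows by induction.
\hfill$\blacksquare$

Classical correlations therefore obey $|M|\leqslant W$. Together with $M\leqslant1$, this gives
$\Bell_\kappa\leqslant\max\{1,\kappa\}$. For the quantum case, consider the measurements of
Ref.~\cite{holz},
\begin{align}
A_0&=\sigma_z,\qquad A_1=\sigma_x,\nonumber\\
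B_y^{(j)}&=\sqrt{1-c^2}\,\sigma_x-(-1)^yc\,\sigma_z,\qquad c\in[0,1],\label{meas}
\end{align}
with $\sigma_x$ for the inactive Bobs. On
$\ket{\text{GHZ}_n}\propto\ket{0}^{\otimes n}+\ket{1}^{\otimes n}$ they give $W=w\coloneqq(1-c)^m$ and
$M=(1-c^2)^{m/2}=S_m(w)$, where
\begin{align}
S_m(w)\coloneqq\sqrt{w\left(2-w^{1/m}\right)^m}.
\end{align}
We label these measurements by $w\in[0,1]$ and define, for $x,\nu\geqslant0$,
\begin{align}
\Gamma_m(x,\nu)\coloneqq\max_{w\in[0,1]}\big[xS_m(w)+\nu(1-w)\big].\label{Gamma}
\end{align}

\emph{Theorem 1. (Quantum bounds)}
(i) The Tsirelson bound of $\Bell_\kappa$ is $\Gamma_m(1,\kappa)$ and is attained by the GHZ state.
For $\Bell^{(n)}$ it equals
\begin{align}
g^{(n)}=1+c(1+c)^{n-3},\label{tsirelson}
\end{align}
where $c\in(0,1)$ is the unique solution of $(1-c)^{n-1}=c^2(1+c)^{n-3}$.
(ii) Let $1\leqslant k<n$. Consider mixtures of states in which Alice and at most $k-1$ Bobs are in
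a product with the remaining Bobs. The maximum of $\Bell^{(n)}$ over these mixtures is $g^{(k)}$,
where $g^{(1)}\coloneqq1$.
(iii) $\Bell^{(n)}\leqslant1$ is a facet of the local polytope for every $n\geqslant2$.

All theorems are proved in the Suppl. Mat. Parts (i) and (ii) are the two conjectures of
Ref.~\cite{holz}, where part (iii) was found for $n=3$. Equation~\eqref{tsirelson} gives $\sqrt2$,
$3/2$, and $1.5539$ for $n=2,3,4$, in agreement with the numerical bounds reported there. The
sequence $g^{(k)}$ is strictly increasing, so a value above $g^{(n-1)}$ certifies genuine
$n$-partite entanglement.

\emph{Bounding Eve's information.---}
Alice obtains her raw key bit $\hat A$ by measuring $A_0$ and flipping the result with probability
$q\in[0,\frac12)$. With the binary entropy $h$, define for $F\in[0,1]$
\begin{align}
\Phi(F)\coloneqq{}&1-h(q)-h\Big(\frac{1+F}{2}\Big)\nonumber\\
&+h\Big(\frac{1+\sqrt{1-4q(1-q)(1-F^2)}}{2}\Big).
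\end{align}
Two attacks are relevant. Both are $n$-party versions of attacks on the CHSH
test~\cite{pironio,woodhead}. In the local attack $\Loc$, all devices output $+1$, so that $M=W=1$
and $H(\hat A|\Eve)=h(q)$. In the dephasing attack $\Deph(w,F)$, Eve prepares
$(\ket{0}^{\otimes n}\ket{e_0}+\ket{1}^{\otimes n}\ket{e_1})/\sqrt2$ with
$\langle e_0|e_1\rangle=F$, and the devices measure as in Eq.~\eqref{meas}. Then $M=FS_m(w)$, $W=w$,
and $H(\hat A|\Eve)=h(q)+\Phi(F)$~\cite{woodhead,ishihara}. If Eve uses $\Loc$ with probability
$\mu$ and $\Deph(w,F)$ otherwise, she is led to the problem
\begin{align}
\Ent_m(M,W)\coloneqq\min_{\mu,w,F\in[0,1]}\ &(1-\mu)\Phi(F)\label{Hm}\\
\text{subject to: }\ &M\leqslant\mu+(1-\mu)FS_m(w),\nonumber\\
&W\geqslant\mu+(1-\mu)w.\nonumber
\end{align}
Our main result is that she cannot do better.

\emph{Theorem 2. (Exact entropy)}
For all $n$, $m$, and $q$, and for all states and measurements with values $(M,W)$,
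problem~\eqref{Hm} is feasible and
\begin{align}
H(\hat A|\Eve)\geqslant h(q)+\Ent_m(M,W).\label{main}
\end{align}
The function $\Ent_m$ is convex. It vanishes for $M\leqslant W$. For every quantum-achievable pair
with $M>W$, there is an attack with these values that attains equality.

For $M>W$, both constraints can be taken as equalities, which leaves a minimization over the single
parameter $\mu\in[0,W)$. The proof follows the general strategy of Refs.~\cite{woodhead,masini},
which was applied to three parties in Ref.~\cite{grasselli}: reduce to qubits, apply the BB84 entropy
bound, and convexify. What makes all $n$ tractable is the product form~\eqref{MW}. It allows us to
replace the Bobs by a single logical qubit and to eliminate their $m$ measurement angles with the
inequality of arithmetic and geometric means (AM-GM).

\emph{Corollary. (Entropy from $\Bell^{(n)}$ alone)}
For $1<\Bell^{(n)}\leqslant g^{(n)}$, let $c\in(0,1)$ solve $\Bell^{(n)}=1+(1-c)^{n-1}/c$. Then the
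following bound is tight:
\begin{align}
H(\hat A|\Eve)\geqslant h(q)+\Phi\Bigg(\sqrt{\frac{\Bell^{(n)}-1}{c(1+c)^{n-3}}}\Bigg).\label{cor}
\end{align}

This answers the question of Ref.~\cite{holz}. For $q=0$, it reduces to the CHSH bound of
Ref.~\cite{acin} at $n=2$ and to the bound of Ref.~\cite{grasselli} at $n=3$.

\emph{Application: DI conference key agreement.---}
As in Ref.~\cite{holz}, we consider asymptotic rates for devices that act identically and
independently in each round. The honest parties share a noisy GHZ state, test it with the
measurements~\eqref{meas}, and generate key with $\sigma_z$. Global depolarization replaces the state
by $\id/2^n$ with probability $p$. Local depolarization replaces each qubit by $\id/2$ with
probability $p$. In both cases
\begin{align}
M=uF_0S_m(w),\qquad W=1-u+uw.\label{honest}
\end{align}
For global noise this holds for every $m$, with $u=1-p$ and $F_0=1$. For local noise it holds for
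$m\leqslant2$, with $u=(1-p)^2$ and $F_0=(1-p)^{n-2}$, because $W$ then contains only two-body
correlators. The bit error rate between Alice and each Bob is $Q=(1-u)/2$. Let $R_m$ be the maximum of
$\Ent_m(M,W)$ over $w$ in Eq.~\eqref{honest}. One-way postprocessing then achieves the
rate~\cite{dw,epping,ribeiro}
\begin{align}
r_m=R_m+h(q)-h\big(q+(1-2q)Q\big).\label{rate}
\end{align}
Since Theorem~2 is tight, no asymmetric Parity-CHSH inequality yields more than $r_1$ in this
implementation.

\emph{Theorem 3. (Strict advantage)}
Let $0<u<1$, $0<F_0\leqslant1$, and $0\leqslant q<\frac12$.
(i) If $R_m>0$, then $R_{m+1}>R_m$.
(ii) If the values~\eqref{honest} with $m=n-1$ violate $\Bell^{(n)}\leqslant1$, then
$h(q)+R_{n-1}$ is strictly larger than the right-hand side of Eq.~\eqref{cor}.

Thus, for every $n\geqslant3$ and both noise models, two active Bobs give a strictly higher rate than
the protocol of Ref.~\cite{ishihara}, at every $p>0$ and every $q$ for which that rate is positive. For
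global noise, each further active Bob raises the rate again. Part (ii) shows a strict gain over
Ref.~\cite{grasselli}, even without preprocessing. The next result identifies where the sequence ends.

\emph{Theorem 4. (Optimality for many parties)}
Consider global noise with $p<\frac12$, and let
\begin{align}
R_\infty\coloneqq(1-p)\,\Phi\Big(\frac{1-2p}{1-p}\Big).
\end{align}
(i) $R_{n-1}\to R_\infty$ as $n\to\infty$.
(ii) For any $n$, let the parties perform any collection of local measurements on the noisy GHZ
state, with $A_0=\sigma_z$. Then there is an attack that reproduces their complete statistics and has
$H(\hat A|\Eve)=h(q)+R_\infty$.

Two test settings per party and two correlators are therefore asymptotically as good as any Bell test
for this key bit. For $q=0$, the limiting rate takes the form
\begin{align}
\lim_{n\to\infty}r_{n-1}=(1-2Q)\Big[1-h\Big(\frac{Q}{1-2Q}\Big)\Big]-h(Q).\label{limitrate}
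\end{align}
Table~\ref{table} compares noise tolerances. Under global noise, the tolerance of the Parity-CHSH
test does not depend on $n$~\cite{ishihara}, while our rate grows with $n$.

\begin{table}[ht!]
\caption{Tolerable noise $p$. The second column lists the thresholds reported in
Ref.~\cite{ishihara}, optimized over the weight. The last two columns list values of $p$ at which the
rate~\eqref{rate} is still positive. They are evaluations of closed formulas given in the Suppl. Mat.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lccc}
Noise model & Ref.~\cite{ishihara} & $n=3$ & $n\to\infty$\\ \hline
global, $q=0$ & $14.8\%$ & $15.4\%$ & $17.3\%$\\
global, $q$ free & $16.6\%$ & $17.4\%$ & $19.6\%$\\
local, $n=3$, $q$ free & $7.5\%$ & $7.8\%$ & --
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Conclusion and Outlook.---}
We determined the Tsirelson bound, the entanglement hierarchy, and the exact entropy of the Bell
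inequality of Ref.~\cite{holz} for any number of parties. The entropy bound shows that giving a second
test setting to more than one Bob strictly improves DICKA with depolarized GHZ states. For global noise,
the resulting test is asymptotically optimal.

Our rates are asymptotic in the number of rounds at fixed $n$. The quantity $W$ is $2^m$ times the
probability of a single event, so its direct estimation needs a number of test rounds that is
exponential in $m$. A finite-key analysis has to balance this cost against the gain from additional
active Bobs. The affine bounds in the Suppl. Mat. are of the type needed for entropy
accumulation~\cite{eat}. It also remains open which Bell test is optimal for local noise, or for global
noise at finite $n$.

\appendix
\begin{widetext}
\section{Supplemental Material}
The Suppl. Mat. has six parts. We first collect properties of the functions $S_m$, $\Gamma_m$, and
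$\Phi$. We then prove Theorem~2 with its Corollary, followed by Theorems~1, 3, and~4. The last part
states the protocol and derives the entries of Table~\ref{table}.

\section{Properties of the Auxiliary Functions}
\emph{(a) The functions $S_m$ and $\Gamma_m$.} With $w=(1-c)^m$ we have $S_m^2=(1-c^2)^m$, and hence
\begin{align}
\frac{dS_m^2}{dw}=2c(1+c)^{m-1},\qquad S_m'(w)=\frac{c(1+c)^{m-1}}{S_m(w)}.\label{Sprime}
\end{align}
Since $c$ decreases with $w$, both $S_m^2$ and $S_m$ are strictly increasing and strictly concave, with
$S_m(0)=0$ and $S_m(1)=1$. The slope $S_m'$ decreases from $\infty$ to $0$. For $x,\nu>0$, the maximizer
in Eq.~\eqref{Gamma} is therefore unique, lies in $(0,1)$, and satisfies $xS_m'(w)=\nu$. It follows that
$\Gamma_m(x,\nu)>\max\{x,\nu\}$ and that $\Gamma_m$ is continuously differentiable, with
$\partial_x\Gamma_m=S_m(w)$ and $\partial_\nu\Gamma_m=1-w$.

For $x=F$ and $\nu=1$, the stationarity condition and the maximum read
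\begin{align}
F^2=\frac{(1-c)^m}{c^2(1+c)^{m-2}},\qquad\Gamma_m(F,1)=1+\frac{(1-c)^m}{c}.\label{param}
\end{align}
Both expressions are strictly decreasing in $c$.

\emph{(b) The function $\Phi$.} We have $\Phi(0)=0$ and $\Phi'(F)>0$ on $(0,1)$. Moreover, $\Phi$ is
strictly convex as a function of $F^2$ and concave as a function of $P=\sqrt{1-F^2}$. Properties of this
kind are used in Refs.~\cite{woodhead,masini}, and we include a proof. Put
\begin{align}
\psi(y)\coloneqq1-h\Big(\frac{1+\sqrt y}{2}\Big)=\frac{1}{\ln2}\sum_{k\geqslant1}\frac{y^k}{2k(2k-1)},
\qquad\tilde y\coloneqq1-4q(1-q)(1-y),
\end{align}
so that $\varphi(y)\coloneqq\Phi(\sqrt y)=\psi(y)-\psi(\tilde y)+1-h(q)$, and $\tilde y>y$ for $y<1$. Let
$U_1=(1-y)\psi'$, $U_2=(1-y)^2\psi''$, and $U_3=U_1-2U_2$. With $y=1-P^2$,
\begin{align}
\varphi'=\frac{U_1(y)-U_1(\tilde y)}{1-y},\qquad
\varphi''=\frac{U_2(y)-U_2(\tilde y)}{(1-y)^2},\qquad
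\frac{d^2\varphi}{dP^2}=-2\,\frac{U_3(y)-U_3(\tilde y)}{1-y}.
\end{align}
The power series gives $2\ln2\;U_i(y)=(1-y)\sum_{j\geqslant0}a_jy^j$, where $a_j$ equals $\frac{1}{2j+1}$,
$\frac{1}{(2j+1)(2j+3)}$, and $\frac{1}{2j+3}$ for $i=1,2,3$, respectively. Each sequence decreases strictly
to zero. Hence $2\ln2\;U_i(y)=a_0-\sum_{j\geqslant1}(a_{j-1}-a_j)y^j$ decreases strictly to $U_i(1)=0$, which
gives the three signs. Finally, $\Phi'(F)\to\infty$ as $F\to1$, because $\psi'$ diverges logarithmically and
$4q(1-q)<1$.

\section{Proof of Theorem 2 and the Corollary}
Write $D\coloneqq H(\hat A|\Eve)-h(q)$. The attacks $\Loc$ and $\Deph(w,F)$ have triples $(M,W,D)$ equal to
$(1,1,0)$ and $(FS_m(w),w,\Phi(F))$. We say that a triple $(M,W,D)$ is \emph{covered} by a convex combination
of such attacks if the combination has first entry at least $M$, second entry at most $W$, and third entry at
most $D$. Convex combinations of covered triples are covered.

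\emph{(i) Merging dephasing attacks.} Given attacks $\Deph(w_i,F_i)$ with probabilities $p_i$, put
$w=\sum_ip_iw_i$ and $F^2=\sum_ip_iF_i^2$. The Cauchy-Schwarz inequality, the concavity of $S_m^2$, and the
convexity of $\Phi$ in $F^2$ give
\begin{align}
\sum_ip_iF_iS_m(w_i)\leqslant F\Big(\sum_ip_iS_m(w_i)^2\Big)^{1/2}\leqslant FS_m(w),\qquad
\sum_ip_i\Phi(F_i)\geqslant\Phi(F).\label{merge}
\end{align}
Thus one dephasing attack always suffices. A triple is covered if and only if problem~\eqref{Hm} is feasible
and $D\geqslant\Ent_m(M,W)$. In particular, $\Ent_m$ is convex. It remains to show that every quantum triple
is covered.

\emph{(ii) Reduction to two qubits.} After a local dilation, all measurements are projective. By Jordan's
lemma~\cite{pironio}, the spaces of Alice and of the active Bobs split into qubit blocks on which both
observables are traceless. One-dimensional blocks are embedded into qubits for this purpose. In each block we
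choose bases such that
\begin{align}
A_0=\sigma_z,\qquad A_1=\cos\alpha\,\sigma_z+\sin\alpha\,\sigma_x,\qquad
B_+^{(j)}=s_j\sigma_x,\qquad B_-^{(j)}=-c_j\sigma_z,
\end{align}
with $s_j,c_j\geqslant0$ and $s_j^2+c_j^2=1$. We now measure the observables of the inactive Bobs, all block
labels, and the parities $\sigma_z^{(j)}\sigma_z^{(l)}$ of all pairs of active Bobs. These measurements commute
with $A_0$ and with the operators that define $M$ and $W$. They change neither $M$, nor $W$, nor the joint
state of $\hat A$ and $\Eve$. Handing their results to Eve cannot increase the conditional entropy, which then
becomes the average of the entropies for fixed results. It therefore suffices to cover the triple for each
fixed result.

For a fixed result, the inactive Bobs contribute only a sign to $M$. The active Bobs are confined to the span
of two $\sigma_z$ product states $\ket{\bm z}$ and $\ket{-\bm z}$, with $\bm z\in\{\pm1\}^m$. This is a logical
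qubit with Pauli operators $\bar\sigma_z=\ket{\bm z}\!\bra{\bm z}-\ket{-\bm z}\!\bra{-\bm z}$ and
$\bar\sigma_x=\sigma_x^{\otimes m}$. Define
\begin{align}
d_\pm\coloneqq\prod_j(1\pm c_jz_j),\qquad s\coloneqq\prod_js_j=\sqrt{d_+d_-},
\end{align}
where the sign of $\bm z$ is chosen such that $d_-\leqslant d_+$. Then $d_-\leqslant s\leqslant1$. Let
$T_{ab}\coloneqq\langle\sigma_a\otimes\bar\sigma_b\rangle$ for $a,b\in\{x,z\}$, and put
\begin{align}
F_A\coloneqq\sqrt{T_{xx}^2+T_{xz}^2},\qquad F_B\coloneqq\sqrt{T_{xx}^2+T_{zx}^2},\qquad
P_{A}\coloneqq\sqrt{1-F_{A}^2},\qquad P_{B}\coloneqq\sqrt{1-F_{B}^2}.
\end{align}
The two correlators satisfy
\begin{align}
M=\pm s\langle A_1\otimes\bar\sigma_x\rangle\leqslant sF_B,\qquad
W=\omega(T_{zz}),\quad\text{where}\quad\omega(e)\coloneqq\frac{1+e}{2}\,d_-+\frac{1-e}{2}\,d_+.\label{block}
\end{align}

\emph{(iii) Eliminating the angles.} Let $\bar c$ be the mean of the numbers $c_jz_j$. By AM-GM,
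$d_\pm^{1/m}\leqslant1\pm\bar c$, so $d_+\leqslant\big(2-d_-^{1/m}\big)^m$. Multiplying by $d_-$ yields
\begin{align}
s\leqslant S_m(d_-).\label{amgm}
\end{align}

\emph{(iv) Two-qubit bounds.} We use the BB84 bound with noisy preprocessing~\cite[Sec.~4.2]{woodhead}. It
states that if Alice holds a qubit, measures $\sigma_z$, and flips the result with probability $q$, then
$H(\hat A|\Eve)\geqslant h(q)+\Phi(|\langle\sigma_x\otimes O\rangle|)$ for every $\pm1$-valued observable $O$ on
Bob's system. Choosing the best $O$ in the plane of $\bar\sigma_x$ and $\bar\sigma_z$ gives
\begin{align}
D\geqslant\Phi(F_A).\label{bb84}
\end{align}
The Bell value involves $F_B$ rather than $F_A$. The two are linked by
\begin{align}
P_A\leqslant P_B+1-T_{zz},\label{triangle}
\end{align}
which is closely related to the correlation bounds of Ref.~\cite{woodhead}. To prove it, note that the real
$2\times2$ matrix $T$ has operator norm at most one. Put $t=T_{xx}$ and $\varrho=\sqrt{1-t^2}$. If $\varrho=0$,
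then $P_A=P_B=0$ and there is nothing to show. Otherwise, write $(P_A,|T_{xz}|)=\varrho(\cos a,\sin a)$ and
$(P_B,|T_{zx}|)=\varrho(\cos b,\sin b)$ with $a,b\in[0,\frac\pi2]$. Expanding the determinant gives
\begin{align}
0\leqslant\varrho^2\det\big(\id-T^{\mathsf T}T\big)=P_A^2P_B^2-\big(\varrho^2T_{zz}+t\,T_{xz}T_{zx}\big)^2,
\end{align}
so $T_{zz}\leqslant\cos a\cos b+|t|\sin a\sin b$. By the Cauchy-Schwarz inequality and $t^2+\varrho^2=1$,
\begin{align}
T_{zz}+P_A-P_B\leqslant\cos a\cos b+\sqrt{\sin^2\!a\,\sin^2\!b+(\cos a-\cos b)^2}=1,
\end{align}
since the radicand equals $(1-\cos a\cos b)^2$.

\emph{(v) Covering the block.} Let $\mathsf C$ be the mixture of $\Loc$ with probability $sF_B$ and
$\Deph(0,0)$ otherwise. Its triple is $(sF_B,sF_B,0)$. The function $\omega$ is affine and nonincreasing, and
AM-GM gives
\begin{align}
\omega(P_B)\geqslant\sqrt{1-P_B^2}\,\sqrt{d_+d_-}=sF_B.
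\end{align}
If $T_{zz}\leqslant P_B$, then $M\leqslant sF_B\leqslant W$ and $D\geqslant0$, so $\mathsf C$ covers the block.
If $T_{zz}>P_B$, write $T_{zz}=\eta P_B+1-\eta$ with $\eta\in[0,1)$. Equations~\eqref{block} and~\eqref{amgm}
give
\begin{align}
M\leqslant\eta\,sF_B+(1-\eta)F_BS_m(d_-),\qquad
W=\eta\,\omega(P_B)+(1-\eta)\,\omega(1)\geqslant\eta\,sF_B+(1-\eta)d_-.
\end{align}
Equation~\eqref{triangle} becomes $P_A\leqslant\eta+(1-\eta)P_B$. As a function of $P$, $\Phi$ is decreasing,
concave, and zero at $P=1$. With Eq.~\eqref{bb84} we obtain
\begin{align}
D\geqslant\Phi(F_A)\geqslant(1-\eta)\Phi(F_B).
\end{align}
Hence the block is covered by the mixture of $\mathsf C$ with probability $\eta$ and $\Deph(d_-,F_B)$
otherwise. This proves Eq.~\eqref{main}.

\emph{(vi) Tightness.} For $M\leqslant W$, the point $\mu=\max\{M,0\}$, $w=F=0$ is feasible, so $\Ent_m=0$. For
$M>W$, every feasible point has $\mu<W$. Starting from a minimizer, raise $w$ until the second constraint is an
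equality, and then lower $F$ until the first one is. This does not increase the objective. The corresponding
mixture of $\Loc$ and $\Deph(w,F)$, with the choice known to Eve and to the devices, has values $(M,W)$ and
attains equality in Eq.~\eqref{main}. \hfill$\blacksquare$

\emph{(vii) The Corollary.} The attacks $\Loc$ and $\Deph(0,0)$ have the same $M-W$ and the same entropy. In a
covering mixture, replace the former by the latter and apply Eq.~\eqref{merge}. This gives a pair $(w,F')$ with
\begin{align}
\Bell^{(n)}\leqslant1+F'S_{n-1}(w)-w\leqslant\Gamma_{n-1}(F',1),\qquad D\geqslant\Phi(F').\label{corproof}
\end{align}
Since $\Gamma_{n-1}(\cdot,1)$ is strictly increasing, $F'$ is at least the solution $F$ of
$\Gamma_{n-1}(F,1)=\Bell^{(n)}$. By Eq.~\eqref{param}, this $F$ is the argument of $\Phi$ in Eq.~\eqref{cor}.
The attack $\Deph\big((1-c)^{n-1},F\big)$ attains equality. \hfill$\blacksquare$

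\section{Proof of Theorem 1}
\emph{(i) Tsirelson bound.} By Theorem~2, there are $\mu$ and $F$ with
$\Bell_\kappa\leqslant\mu+(1-\mu)\Gamma_m(F,\kappa)\leqslant\Gamma_m(1,\kappa)$. The GHZ state with the
measurements~\eqref{meas} attains this value. Setting $F=1$ and $m=n-1$ in Eq.~\eqref{param} gives
Eq.~\eqref{tsirelson}.

To see that $g^{(k)}$ is strictly increasing, apply Eq.~\eqref{amgm} to $m+1$ Bobs, with $c_jz_j=c\in(0,1)$ for
$m$ of them and $c_j=0$ for the last one. These numbers are not all equal, so AM-GM is strict and
$S_m(w)<S_{m+1}(w)$ on $(0,1)$. The maximizer in Eq.~\eqref{Gamma} lies in this interval.

\emph{(ii) Partially entangled states.} By linearity, it suffices to consider $\rho_{AK}\otimes\rho_J$, where
$K$ is a set of at most $k-1$ Bobs and $J$ is its complement. Let $M'$ and $W'$ be the correlators~\eqref{MW} of
Alice and $K$ alone, and let $\zeta=\langle\bigotimes_{j\in J}B_+^{(j)}\rangle\in[-1,1]$. Then $M=\zeta M'$. The
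operators $\Pi_\epsilon\bigotimes_{j\in K}(\id+\epsilon B_-^{(j)})$ are positive, so Eq.~\eqref{positivity} gives
$W\geqslant|\zeta|W'$. Absorbing the sign of $\zeta$ into $A_1$, we find
\begin{align}
M-W\leqslant|\zeta|\,(M'-W')\leqslant g^{(|K|+1)}-1\leqslant g^{(k)}-1.
\end{align}
For empty $K$, we used $M'\leqslant1=W'$. Equality is attained when Alice and $k-1$ Bobs play optimally and all
other Bobs output $+1$.

\emph{(iii) Facet property.} We show that an affine function $f$ of the correlators that vanishes on all
deterministic strategies with $M=W$ is a multiple of $M-W$. Write $f=\Pi_+f_++\Pi_-f_-+A_1f_1$, where $f_\pm$ and
$f_1$ lie in $\bigotimes_j\operatorname{span}\{1,B_+^{(j)},B_-^{(j)}\}$. A deterministic Bob has
$(B_+,B_-)\in\{(\pm1,0),(0,\pm1)\}$.

If $A_0=\epsilon$ and some Bob has $B_-=-\epsilon$, then $M=W=0$ for both values of $A_1$ and for all strategies
of the other Bobs. Hence $f_\epsilon$ and $f_1$ vanish on these strategies, which places both in
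$V_\epsilon\coloneqq\bigotimes_j\operatorname{span}\{1+\epsilon B_-^{(j)},B_+^{(j)}\}$. As $f_1\in V_+\cap V_-$, we
get $f_1=\gamma\prod_jB_+^{(j)}$ for a constant $\gamma$.

If all $B_-^{(j)}$ vanish and $A_1=\prod_jB_+^{(j)}$, then $M=W=1$. So $f_\epsilon=-\gamma$ on these $2^{n-1}$
strategies of the Bobs. These values determine an element of $V_\epsilon$ uniquely, and thus
$f_\epsilon=-\gamma\prod_j(1+\epsilon B_-^{(j)})$. Altogether, $f=\gamma(M-W)$. \hfill$\blacksquare$

\section{Proof of Theorem 3}
\emph{(a) A crossing property.} We claim that for $x,\nu,\nu'>0$,
\begin{align}
\Gamma_{m+1}(x,\nu')=\Gamma_m(x,\nu)\quad\Longrightarrow\quad
\partial_x\Gamma_{m+1}(x,\nu')>\partial_x\Gamma_m(x,\nu).\label{crossing}
\end{align}
Let $w=(1-c)^m$ be the maximizer in Eq.~\eqref{Gamma}, and let $S=S_m(w)=\partial_x\Gamma_m$. From
$\nu=xS_m'(w)$ and Eq.~\eqref{Sprime},
\begin{align}
\frac{\Gamma_m(x,\nu)}{x}=S_m(w)+(1-w)S_m'(w)=S+\frac{I}{S},\qquad
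I\coloneqq\frac{c}{1+c}\big[(1+c)^m-S^2\big].
\end{align}
At fixed $m$, this expression is strictly decreasing in $w$, and thus in $S$, because $S_m$ is strictly concave.
It therefore suffices to show that $I$ is strictly increasing in $m$ at fixed $S\in(0,1)$.

Treat $m\geqslant1$ as a real variable. With $\ell\coloneqq-\ln(1-c^2)$, the product $m\ell=-2\ln S$ is fixed, so
$c$ decreases as $m$ grows. Along this curve,
\begin{align}
\frac{d\ln I}{dc}=\frac{1}{c(1+c)}-\frac{mY}{(1-c^2)\left[1-(1-c)^m\right]},\qquad
Y\coloneqq\frac{2c\ln(1+c)}{\ell}-(1-c).
\end{align}
We have $Y-(1-c)=\frac{2}{\ell}\left[\ln(1+c)+(1-c)\ln(1-c)\right]$. The bracket is positive, since it vanishes at
$c=0$ and has derivative $-\ln(1-c)-\frac{c}{1+c}>0$. With $Y>1-c$ and $1-(1-c)^m\leqslant mc$, we obtain
$d\ln I/dc<0$. This proves Eq.~\eqref{crossing}.

\emph{(b) Affine bounds.} Call $(\lambda,\nu,\Lambda)$ with $\lambda,\nu\geqslant0$ \emph{admissible} for $m$ if
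\begin{align}
\lambda\leqslant\Lambda\qquad\text{and}\qquad
G(F)\coloneqq\Gamma_m(\lambda F,\nu)-\Phi(F)\leqslant\Lambda\quad\forall\,F\in[0,1].\label{admissible}
\end{align}
These conditions say that $\lambda M+\nu(1-W)-\Lambda\leqslant D$ holds for $\Loc$ and for all $\Deph(w,F)$. They
are therefore equivalent to
\begin{align}
\Ent_m(M,W)\geqslant\lambda M+\nu(1-W)-\Lambda\quad\text{for all feasible }(M,W).\label{affine}
\end{align}
The function $G$ is strictly concave in $y=F^2$. Indeed, $\sqrt{y\,S_m(w)^2}$ is jointly concave in $(y,w)$,
maximizing over $w$ preserves concavity, and $\Phi$ is strictly convex in $y$.

Problem~\eqref{Hm} is feasible exactly when $W\geqslant0$ and $M\leqslant S_m(\min\{W,1\})$. The
points~\eqref{honest} lie in the interior of this set, because $W\geqslant1-u>0$ and
$S_m(W)\geqslant1-u+uS_m(w)>M$. The convex function $\Ent_m$ is thus continuous there, and the maximum $R_m$ is
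attained. As $\Ent_m$ is nondecreasing in $M$ and nonincreasing in $W$, a supporting plane at the maximizer is an
admissible triple. It satisfies
\begin{align}
R_m\leqslant V\coloneqq u\Gamma_*-\Lambda,\qquad\Gamma_*\coloneqq\Gamma_m(\lambda F_0,\nu).
\end{align}
If $R_m>0$, then $\lambda,\nu>0$. Otherwise $\Gamma_*\leqslant\max\{\lambda,\nu\}\leqslant\Lambda$, where
$\nu=G(0)\leqslant\Lambda$, and $V$ would not be positive.

\emph{(c) Part (i).} For $\lambda'\in(0,\lambda]$ we have $\lambda'F_0<\Gamma_*$. Hence there is a unique $\nu'>0$,
depending continuously on $\lambda'$, with $\Gamma_{m+1}(\lambda'F_0,\nu')=\Gamma_*$. Put
$\tilde G(F)\coloneqq\Gamma_{m+1}(\lambda'F,\nu')-\Phi(F)$, so that $\tilde G(F_0)=G(F_0)$. The slope
$\tilde G'(F_0)\leqslant\lambda'-\Phi'(F_0)$ is negative for small $\lambda'$. For $F_0=1$ it is $-\infty$. We
distinguish two cases.

\emph{Case 1: $\tilde G'(F_0)\leqslant0$ for $\lambda'=\lambda$.} We choose $\lambda'=\lambda$. By
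Eq.~\eqref{crossing}, the difference $\tilde G-G$ has a positive derivative at each of its zeros with $F>0$. So
$F_0$ is its only such zero, and $\tilde G<G\leqslant\Lambda$ on $(0,F_0)$. Equation~\eqref{crossing} also shows
that $G$ has a negative slope at $F_0$, so $G(F_0)<\Lambda$. By concavity in $F^2$, we have
$\tilde G(F)\leqslant\tilde G(F_0)<\Lambda$ on $[F_0,1]$. Thus $\tilde G(F)<\Lambda$ for all $F>0$.

\emph{Case 2: $\tilde G'(F_0)>0$ for $\lambda'=\lambda$.} Then $F_0<1$, and by continuity we can choose
$\lambda'<\lambda$ with $\tilde G'(F_0)=0$. Now $\lambda'<\Lambda$, and $F_0$ is the unique maximizer of $\tilde G$,
with $\tilde G(F_0)\leqslant\Lambda$.

In both cases, $(\lambda',\nu',\Lambda)$ is admissible for $m+1$. Let the honest parties use the measurements that
attain $\Gamma_{m+1}(\lambda'F_0,\nu')$, so that $\lambda'M+\nu'(1-W)=u\Gamma_*$. Let $(\mu,w,F)$ be a minimizer for
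$\Ent_{m+1}(M,W)$. Its constraints imply
\begin{align}
u\Gamma_*\leqslant\mu\lambda'+(1-\mu)\Gamma_{m+1}(\lambda'F,\nu'),\label{star}
\end{align}
and therefore
\begin{align}
R_{m+1}\geqslant(1-\mu)\Phi(F)\geqslant V+\mu(\Lambda-\lambda')+(1-\mu)\big[\Lambda-\tilde G(F)\big]
\geqslant V\geqslant R_m.
\end{align}
Suppose that $R_{m+1}=R_m$. Then equality holds throughout, including in Eq.~\eqref{star}. Since $R_m>0$, we have
$\mu<1$ and $F>0$, and so $\tilde G(F)=\Lambda$. This is impossible in Case~1. In Case~2 it forces $F=F_0$, while
$\lambda'<\Lambda$ forces $\mu=0$. Equality in Eq.~\eqref{star} then reads $u\Gamma_*=\Gamma_*$, which contradicts
$u<1$.

\emph{(d) Part (ii).} Let $m=n-1$. The bound~\eqref{cor} is largest for the honest setting $w_0$ that maximizes
$\Bell^{(n)}$, which satisfies $F_0S_m'(w_0)=1$. Let $(M,W)$ be the corresponding values, and let $F$ solve
$\Gamma_m(F,1)=\Bell^{(n)}$. Suppose that a minimizer $(\mu,w,F'')$ for $\Ent_m(M,W)$ has
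$(1-\mu)\Phi(F'')\leqslant\Phi(F)$. Since $\Bell^{(n)}>1$, we have $\mu<1$ and $F''>0$.

The argument leading to Eq.~\eqref{corproof} gives $F'=\sqrt{1-\mu}\,F''\geqslant F$. For $\mu>0$, strict
convexity would give $(1-\mu)\Phi(F'')>\Phi(F')\geqslant\Phi(F)$. Hence $\mu=0$ and $F''=F$. Then
$\Bell^{(n)}\leqslant1+FS_m(w)-w\leqslant\Gamma_m(F,1)$ holds with equality, which requires $W=w$, $M=FS_m(W)$, and
$FS_m'(W)=1$. But $W>w_0$ and $F=M/S_m(W)<F_0$, so $FS_m'(W)<F_0S_m'(w_0)=1$. This contradiction shows that
$R_{n-1}>\Phi(F)$. \hfill$\blacksquare$

\section{Proof of Theorem 4}
\emph{(i) Achievability.} Let $W<M$. Every feasible point of problem~\eqref{Hm} has $\mu\leqslant W$. Since
$S_m\leqslant1$, it also has $F\geqslant\frac{M-\mu}{1-\mu}\geqslant\frac{M-W}{1-W}$. Thus, for every $m$,
\begin{align}
\Ent_m(M,W)\geqslant(1-W)\,\Phi\Big(\frac{M-W}{1-W}\Big).
\end{align}
Take $m=n-1\geqslant2$ and $c=(\ln m)/m$. Then $w\leqslant1/m$ and $S_m(w)\geqslant1-(\ln m)^2/(2m)$. Hence
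$M\to1-p$ and $W\to p$, which gives $\liminf_nR_{n-1}\geqslant R_\infty$. The reverse inequality
$R_{n-1}\leqslant R_\infty$ follows from part (ii) and Theorem~2.

\emph{(ii) The attack.} We use a convex-combination attack, cf.~Ref.~\cite{lukanowski}. Its first component may be
nonlocal, but it reveals the key bit. Write $\ket{\text{GHZ}_n}\!\bra{\text{GHZ}_n}=\Delta+C$, where $\Delta$ is
the diagonal part and $C$ the off-diagonal part in the computational basis.

Let $\Theta$ be the linear map on qubit operators that sends $\sigma_z$ to $0$ and fixes $\id$, $\sigma_x$, and
$\sigma_y$. It is positive and unital, so it maps measurements to measurements. It is also self-adjoint, with
$\Theta^{\otimes n}(\Delta+C)=\id/2^n+C$.

With probability $p$, Eve distributes a perfect GHZ state, and the devices replace every honest measurement
operator by its image under $\Theta$. The resulting statistics are those that the honest measurements assign to
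the operator $\id/2^n+C$. Both effects of $A_0=\sigma_z$ are mapped to $\id/2$. On this input, Alice's device can
therefore output a uniform bit that Eve fixed in advance.

With probability $1-p$, Eve distributes $\Delta+FC$ with $F=\frac{1-2p}{1-p}$ and keeps a purification. The devices
then perform the honest measurements. Since
\begin{align}
p\Big(\frac{\id}{2^n}+C\Big)+(1-p)(\Delta+FC)=p\,\frac{\id}{2^n}+(1-p)(\Delta+C),
\end{align}
all statistics agree with those of the noisy GHZ state. Eve knows which component was used, so
$H(\hat A|\Eve)=p\,h(q)+(1-p)\left[h(q)+\Phi(F)\right]=h(q)+R_\infty$. \hfill$\blacksquare$

\section{DICKA Protocol and Noise Tolerances}
We use the protocol of Ref.~\cite{holz} with the noisy preprocessing of Ref.~\cite{ho}, and we estimate $M$ and $W$
separately.

\emph{(i) Measurement.} In key rounds, Alice uses input $0$ and each Bob uses an additional input, which is
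$\sigma_z$ in the honest implementation. In a small random fraction of test rounds, Alice and the active Bobs choose
$x,y^{(j)}\in\{0,1\}$ uniformly, and the inactive Bobs use their single test input. The outcomes are
$a,b^{(j)}\in\{\pm1\}$.

\emph{(ii) Parameter estimation.} The test data are announced. $M$ is the mean of $a\prod_jb^{(j)}$ for $x=1$. $W$ is
$2^m$ times the probability, for $x=0$, that $(-1)^{y^{(j)}}b^{(j)}=a$ holds for all active Bobs. A sample of key
rounds gives $Q$.

\emph{(iii) Postprocessing.} If the rate computed from these values is not positive, the parties abort. Otherwise,
Alice flips each raw key bit with probability $q$, and one-way error correction and privacy amplification follow.

\emph{Three parties.} For $m=2$, Eq.~\eqref{Gamma} gives $\Gamma_2(F,\kappa)=\kappa+F^2/(\kappa+F)$. For any $\kappa>0$
and $F_*\in(0,1)$, set
\begin{align}
\lambda=\frac{\Phi'(F_*)}{1-\kappa^2/(\kappa+F_*)^2},\qquad\nu=\lambda\kappa,\qquad
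\Lambda=\max\big\{\lambda,\ \lambda\Gamma_2(F_*,\kappa)-\Phi(F_*)\big\}.
\end{align}
Then $G'(F_*)=0$, so this triple is admissible by concavity. Equation~\eqref{affine} yields
\begin{align}
R_2\geqslant\lambda u\,\Gamma_2(F_0,\kappa)-\Lambda.
\end{align}
For $q=0$, we have $\Phi'(F)=\artanh(F)/\ln2$. The choice $\kappa=0.86$, $F_*=0.8$ gives $\lambda\approx2.16643$ and
$\Lambda\approx2.16738$. At global noise $p=0.154$, we obtain $R_2>0.394$, while $h(Q)=h(0.077)<0.392$.

For $q\to\frac12$, put $\delta=(1-2q)^2/(2\ln2)$. Expanding $\psi$ to first order gives
\begin{align}
\frac{\Phi(F)}{\delta}\to\chi(F)\coloneqq1-\frac{1-F^2}{F}\artanh F,\qquad
\frac{\Phi'(F)}{\delta}\to\chi'(F),\qquad
\frac{h\big(q+(1-2q)Q\big)-h(q)}{\delta}\to1-u^2.
\end{align}
The choice $\kappa=0.88$, $F_*=0.75$ gives the limits $\lambda/\delta\approx1.93262$ and $\Lambda/\delta\approx1.93519$.
At global noise $p=0.174$, the bound on $R_2/\delta$ tends to a value above $0.3186$, while $1-u^2<0.3178$. At local
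noise $p=0.078$ with $n=3$, it tends to a value above $0.285$, while $1-u^2<0.278$. In both cases, the rate is positive
for $q$ sufficiently close to $\frac12$.

\emph{Many parties.} For $q=0$ and $p=0.173$, the first term of Eq.~\eqref{limitrate} exceeds $0.427$, while
$h(Q)<0.425$. For $q\to\frac12$ and $p=0.196$, we have $R_\infty/\delta\to u\,\chi(2-1/u)>0.3545$, while
$1-u^2<0.3536$. By Theorem~4, the rate is then positive for a suitable fixed $q$ and all sufficiently large $n$.
\end{widetext}

\end{document}
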